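\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\newtheorem*{ass}{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FQ}{\mathfrak{Q}}
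\newcommand{\FX}{\mathfrak{X}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Quasimaps to moduli spaces of stable objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a proper moduli space of stable objects on a smooth projective variety of any dimension. The objects are either Gieseker-stable sheaves in an arbitrary class, or Bridgeland-stable complexes for a stability condition with a mass--Hom bound. We prove that moduli spaces of $\epsilon$-stable quasimaps to $M$ are proper Deligne--Mumford stacks. Nesterov proved this for fine moduli spaces of sheaves of positive rank on regular surfaces. For torsion sheaves the literal extension of his theorem is false, and we show how to correct the stability condition. For unobstructed targets we deduce the wall-crossing formula in all genera.
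\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The $\epsilon$-stable quasimaps of Ciocan-Fontanine, Kim and Maulik \cite{CFKM} compactify spaces of maps from curves to a GIT quotient. Their invariants differ from Gromov--Witten invariants by a wall-crossing formula, conjectured by Ciocan-Fontanine and Kim (see \cite{CFK}) and proved by Zhou \cite{Zh}.

Nesterov \cite{N} replaced the quotient stack by the stack of all coherent sheaves in a class $\bv$ on a surface $S$. A quasimap from $C$ is then a sheaf on $S\times C$, and the wall-crossing compares Gromov--Witten theory with Donaldson--Thomas theory. His theory rests on a properness theorem with four hypotheses: $h^1(S)=0$; the rank of $\bv$ is positive; $\chi(\bv\cdot\mathbf u)=1$ for some class $\mathbf u$; and semistable sheaves are stable. Their removal is discussed in \cite[Section 1.6]{N}.

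In this article we remove the first three hypotheses and the restriction to surfaces, and we replace the fourth by a condition that is also necessary. We prove the same theorem for Bridgeland stability.

Among later properness theorems, the closest known to us is that of Di Lorenzo and Inchiostro \cite{DI}, for stacks with a projective good moduli space. It does not apply to our stacks, which are in general unbounded and need not have any closed point.

\subsection{Results}\label{results}
Let $X$ be a smooth connected complex projective variety, and let $\bv\in K_{\mathrm{num}}(X)$.

\begin{ass}
We are in one of the following two cases.
\begin{itemize}
\item[(G)] $\CA=\mathrm{Coh}(X)$, with Gieseker--Simpson stability for a very ample line bundle $\CO_X(1)$.
\item[(B)] $\CA$ is the heart of a numerical Bridgeland stability condition $\sigma=(Z,\CA)$ on $\Db(X)$ with the support property and a mass--Hom bound, normalised so that $Z$ has values in $\BZ[i]$ and $\mathrm{Im}\,Z(\bv)>0$.
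\end{itemize}
The moduli space $M$ of stable objects of class $\bv$ is non-empty and proper.
\end{ass}

Properness of $M$ holds whenever semistable objects of class $\bv$ are stable. A \emph{mass--Hom bound} \cite{HLR} means that for each $G\in \Db(X)$ there is a constant $c_G$ with $\dim\Hom(G,E)\le c_G\,m_\sigma(E)$ for all $E$, where $m_\sigma$ is the mass. Such stability conditions exist on every $X$ \cite{Li,LLL}, and the bound propagates through a connected component of the stability manifold \cite{HLR}. If there are no strictly semistable objects, the normalisation in (B) is reached by perturbing, rotating and scaling $Z$, which does not change $M$.

Let $\FX\supset M$ be the rigidified stack of all objects of $\CA$ of class $\bv$. A \emph{quasimap} is a map $f\colon (C,\bp)\to\FX$ from a connected marked nodal curve that sends generic points, nodes and markings to $M$. It is \emph{$\epsilon$-stable} if
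\begin{equation}\label{stab}
\omega_C(\bp)\otimes f^*(\CL^\epsilon\otimes\CN^3)\ \text{is ample},\qquad \epsilon\,\ell(p)\le 1\ \text{ for all }p\in C .
\end{equation}
Here $\CL$ is a determinant line bundle provided by Proposition \ref{positive}, and $\ell(p)$ is the length of a base point with respect to $\CL$. For torsion sheaves in case (G), $\CN$ is the polarisation of the Chow variety of supports. Otherwise $\CN$ is trivial, and (\ref{stab}) is the stability condition of \cite{N}.

\begin{thml}[Theorem \ref{proper}]\label{A}
For every genus $g$, number of markings $N$, degree $\beta$ and $\epsilon\in\BQ_{>0}$, the moduli space $Q^\epsilon_{g,N}(M,\beta)$ of $\epsilon$-stable quasimaps is a proper Deligne--Mumford stack.
\end{thml}

The hypothesis on $M$ cannot be weakened, since $Q^\epsilon_{0,3}(M,0)=M$. Nor can the factor $\CN$ be omitted. For structure sheaves of lines in $\p^2$, which satisfy every hypothesis of \cite{N} except positivity of the rank, stable quasimaps in the sense of \cite{N} do not form a proper stack (Proposition \ref{counter}).

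Suppose now that the pair $(M,\FX)$ is \emph{unobstructed} (Definition \ref{unob}). This includes sheaves of positive rank on any surface when the traceless $\Ext^2$ vanishes on $M$, as assumed in \cite{N}. It also includes all classes on $K3$ and abelian surfaces, in both cases (G) and (B). Let $\mu_\beta(z)$ be the truncated $I$-function of Section \ref{Ifunction}.

\begin{thml}[Proposition \ref{obs}, Theorem \ref{wall}]\label{B}
For an unobstructed pair, $Q^\epsilon_{g,N}(M,\beta)$ has a perfect obstruction theory. If $2g-2+N\ge0$, then for all descendent insertions $\alpha$,
\[
\langle\alpha\rangle^\epsilon_{g,\beta}=\sum_{k\ge0}\frac1{k!}\sum_{\beta_0+\dots+\beta_k=\beta}
\langle\alpha,\mu_{\beta_1}(-\psi),\dots,\mu_{\beta_k}(-\psi)\rangle^\infty_{g,\beta_0}.
\]
The classes $\beta_j$ are effective, with $0<\epsilon\,(\CL\cdot\beta_j)\le1$ for $j\ge1$. The brackets on the right are Gromov--Witten invariants of $M$.
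\end{thml}

The formula is that of \cite{CFK,Zh,N}. What is new in Theorem \ref{B} is the range of targets, which comes from Theorem \ref{A}.

\subsection{Methods}
In \cite{N}, positivity and boundedness come from estimates for slopes and Euler characteristics of torsion-free sheaves on a surface. Our replacement is the following observation: if the support does not move, the degree of a quasimap is a sum of classes of proper subobjects of stable objects. These classes define a well-ordered set, so only finitely many of them can contribute to a given degree. For base points this is a form of Langton's reduction \cite{La}, which \cite{N} also uses. We treat moving supports by regarding a torsion sheaf as a torsion-free sheaf with meromorphic Higgs fields, in the spirit of the boundedness arguments in \cite{Ni,Si}.

The second ingredient is Hartogs' property, which we prove by contracting $(-1)$-curves in the hearts of Abramovich and Polishchuk \cite{AP}. It holds on every smooth surface, which settles a point left open in \cite[Section 4.3]{N}. It reduces the valuative criterion to the one for a product of projective spaces.

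The theorem of \cite{Zh} is stated for GIT quotients, so we include a proof of Theorem \ref{B}. Like Zhou, we localise on a master space, and Lemma \ref{discs} is modelled on his analysis of limits. In place of entangled tails we use auxiliary flags, a device due to Mochizuki \cite{Mo}; see also \cite{Jo}. Stacks of quasimaps on a wall are studied by Stephens \cite{St}.

\subsection{Generalisations}
We construct no substitute for $Q^\epsilon_{g,N}(M,\beta)$ when $M$ is not proper. Theorem \ref{B} needs a quasi-smooth enhancement of $\FX$, which the natural derived structure does not provide for sheaves in dimension three or more. The perverse heart of \cite[Section 6]{N} is not noetherian and is not covered here. We do not evaluate $I$-functions.

\subsection{Notation and conventions}
Everything is defined over $\BC$. Functors are derived, and $p_X$, $p_T$ are the projections of $X\times T$. Cohomology is rational, and $\eu$ is the Euler class. A \emph{trait} is a smooth pointed curve $(T,0)$, which we may shrink or replace by a ramified cover. We put $T^\circ=T\setminus\{0\}$. Traits suffice for the valuative criteria for stacks of finite type.

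\section{Stack of objects in a heart}

\subsection{Preliminaries}
We define three additive functions $r$, $e$, $\theta$ on $K_{\mathrm{num}}(X)$.

In case (G), let $P_a$ be the Hilbert polynomial of a class $a$, and let $d=\deg P_\bv$. For $P\in\BQ[t]$, let $r(P)/d!$ and $e(P)/(d+1)!$ be the coefficients of $t^d$ and $t^{d+1}$, and put
\[
\theta(P)=r(P)P_\bv-r(P_\bv)P .
\]
We apply these functions to classes through their Hilbert polynomials. Polynomials are ordered by their values at $t\gg0$.

In case (B), put
\[
r(a)=\mathrm{Im}\,Z(a),\qquad e(a)=0,\qquad \theta(a)=\mathrm{Im}\big(\overline{Z(a)}Z(\bv)\big)\in\BZ .
\]
In both cases $e$ and $\theta$ descend to $\Lambda:=K_{\mathrm{num}}(X)/\BZ\bv$, and $\CA$ is noetherian; for (B) see \cite[Proposition 5.0.1]{AP}.

\begin{defn}
An \emph{elementary} object is a non-zero proper subobject of a stable object of class $\bv$.
\end{defn}

By stability, an elementary object $E'$ satisfies
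\begin{equation}\label{elem}
r(E')>0,\qquad \theta(E')>0,\qquad e(E')=0 .
\end{equation}

\subsection{Families and rigidification}
A \emph{family} over a scheme $T$ of finite type is a perfect complex on $X\times T$ whose fibers over closed points lie in $\CA$. We use two standard facts.

\begin{itemize}
\item[(F1)] For $T$ smooth and quasi-projective, $\Db(X\times T)$ has a bounded $t$-structure with a noetherian heart $\CA_T$ that contains all families. Pushforward from smooth closed subvarieties is exact. For $U\subset T$ open, restriction is exact and identifies $\CA_U$ with the quotient of $\CA_T$ by the objects supported on $T\setminus U$. If $T$ is projective, $L$ is ample and $F\in\CA_T$, then $p_{X*}(F\otimes L^k)\in\CA$ for $k\gg0$. See \cite[Section 2, Corollary 3.3.3]{AP}. In case (G), $\CA_T=\mathrm{Coh}(X\times T)$.
\item[(F2)] For families $F$ and $F'$, the complex $p_{T*}R\CH om(F,F')$ is locally a complex of vector bundles in degrees $\ge0$, because negative Ext groups vanish in $\CA$. We write $\CH om_T(F,F')$ for the kernel of its first differential.
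\end{itemize}

Families of class $\bv$ form an algebraic stack $\FM$, locally of finite type, in which the stable locus is open. In case (B) this holds because a mass--Hom bound makes $\sigma$ a stability condition over $\BC$ in the sense of \cite{BLM}, by \cite{HLR,LLL}; stability and membership of $\CA$ are then open conditions \cite[Section 20]{BLM}.

Let $\FX$ be the rigidification of $\FM$ by scalars. Then $\FM\to\FX$ is a $\BC^*$-gerbe, possibly non-trivial, and $M\subset\FX$ is open. By (F2), homomorphisms between two families are represented by a scheme affine over the base. The same then holds for isomorphisms, and for their quotient by the free action of $\BC^*$. Hence $\FX$ has affine diagonal.

\subsection{Determinant line bundles}\label{det}
Every linear function $\ell\colon\Lambda\to\BQ$ equals $\chi(u\cdot-)$ for some $u\in K_0(X)_\BQ$. The determinant of $p_{T*}(u\cdot F)$ has weight $\ell(\bv)=0$ for the scalars, so it defines a $\BQ$-line bundle $\CL$ on $\FX$. We call $\ell$ \emph{ample} if $\CL|_M$ is ample. The following functions are ample; in particular $M$ is projective.
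\begin{itemize}
\item In case (G), $\ell_{n,m}(a)=P_\bv(n)P_a(m)-P_\bv(m)P_a(n)$ for $m\gg n\gg0$. This is the polarisation of Simpson's GIT construction \cite[Section 1]{Si}.
\item In case (B), the function $\theta$. It defines a positive multiple of the Bayer--Macr\`i class \cite{BM}, which is ample on the good moduli space whenever $\sigma$ has a mass--Hom bound \cite[Theorem 3.1]{P1}; see also \cite{P2}.
\end{itemize}

In case (G) with $d<\dim X$, the Chow form of the $d$-dimensional support cycle is defined for every flat family \cite{KM}. It gives a morphism to a projective space,
\[
\supp\colon\FX\to\p',
\]
defined on the whole stack. The line bundle $\CN=\supp^*\CO(1)$ is the determinant line bundle of a linear section of codimension $d+1$, so it corresponds to the function $e$. In the remaining cases $e=0$, and we take $\p'$ to be a point.

\section{Quasimaps}

\subsection{Objects associated to quasimaps}
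Let $f\colon(C,\bp)\to\FX$ be a quasimap as in Section \ref{results}. The points outside $f^{-1}(M)$ are its \emph{base points}. Since $H^2(C,\CO_C^*)=0$, the map $f$ lifts to a family $F$ on $X\times C$, unique up to a line bundle from $C$. Since $H^2(C,\CO_C)=0$, lifts of a family of quasimaps exist \'etale locally on the base. Quasimaps are therefore objects on $X\times C$ modulo the Picard stack of $C$. If $\chi(\bv\cdot\mathbf u)=1$ for some $\mathbf u$, trivialising $\det p_{C*}(\mathbf u\cdot F)$ removes the ambiguity and gives the description in \cite[Section 3.5]{N}.

The \emph{degree} of $f$ is
\[
\beta(f)=[p_{X*}F]\in\Lambda .
\]
It is independent of the lift, locally constant in families, and additive over the components of the normalisation of $C$. By Riemann--Roch,
\[
\deg f^*\CL=\ell(\beta(f)),\qquad \deg f^*\CN=e(\beta(f))\ge0 .
\]
As $M$ is proper, there is a unique map $f_\reg\colon C\to M$ that agrees with $f$ away from base points.

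\begin{lemma}\label{filtration}
Suppose that $C$ is smooth and $e(\beta(f))=0$. Let $c\in C$ be a point with $F_c$ stable. Then $p_{X*}F(kc)\in\CA[-1]$ for $k\ll0$, and $\beta(f)$ is a sum of classes of elementary objects.
\end{lemma}

\textit{Proof.} Write $H^i_k$ for the cohomology of $p_{X*}F(kc)$ with respect to $\CA$. For $k\gg0$ it is concentrated in degree $0$, by (F1). The triangles
\[
p_{X*}F((k-1)c)\to p_{X*}F(kc)\to F_c
\]
show by descending induction that $H^i_k=0$ for $i\ne0,1$, and that $H^1_k$ is an iterated extension of quotients of $F_c$. They also identify $E_k:=H^0_k/H^0_{k-1}$ with a subobject of $F_c$.

We have $r(H^0_k)\in\BZ_{\ge0}$. This is clear in case (B). In case (G), $H^0_k$ has dimension at most $d+1$ and $e(H^0_k)=e(\beta(f))=0$, so it has dimension at most $d$. By (\ref{elem}), $r(E_k)>0$ whenever $E_k\neq 0$. Hence $H^0_k$ equals a fixed object $A$ for $k\ll0$, and then
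\[
\Hom(A,A)=\Hom(A,p_{X*}F(kc))=H^0\big(C,\CH om_C(p_X^*A,F)(kc)\big).
\]
The sheaf $\CH om_C(p_X^*A,F)$ is locally free by (F2), so the right side vanishes for $k\ll0$. Thus $A=0$.

It follows that $\beta(f)=\sum_k[E_k]$. The terms with $E_k=0$ or $E_k=F_c$ vanish in $\Lambda$, and the others are elementary. \qed

\begin{lemma}\label{basepoints}
Suppose that $C$ is smooth, and let $F'$ be a lift of $f_\reg$. There are a lift $F$ of $f$ and a morphism $F\to F'$ whose cone is supported over the base points, with the following property. The part of the cone over a base point $p$ pushes forward to a non-zero object $B_p\in\CA$, which is an iterated extension of objects $F'_p/E'$ with $E'$ elementary.
\end{lemma}

\textit{Proof.} For any lift $F$, the sheaf $\CH om_C(F,F')$ is a line bundle. Twist $F$ so that it is trivial, and let $u$ be a generator. This line bundle is a subbundle of the degree $0$ term in (F2), so $u$ is non-zero on every fiber. It is therefore an isomorphism exactly away from the base points.

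A local parameter $x$ at $p$ acts nilpotently on the complex $B_p$. Its cone is the cone of $u_p\colon F_p\to F'_p$, which lies in degrees $-1$ and $0$. If $H^i(B_p)\ne0$, then $x$ has non-zero kernel and cokernel on it, so the cone has cohomology in degrees $i-1$ and $i$. Hence $B_p\in\CA$ and $B_p/xB_p=\mathrm{coker}(u_p)$. Each non-zero $x^kB_p/x^{k+1}B_p$ is a quotient of $\mathrm{coker}(u_p)$, and $u_p\ne0$. \qed

\medskip
Put $\beta_p=-[B_p]\in\Lambda$ at a base point, and $\beta_p=0$ elsewhere. At a base point, $\beta_p$ is a non-empty sum of elementary classes. Passing to the normalisation, we obtain for every quasimap
\begin{equation}\label{decomp}
\beta(f)=\beta(f_\reg)+\sum_p\beta_p .
\end{equation}

\subsection{Positivity}
In an ordered abelian group, finite unions and finite sums of well-ordered subsets are well-ordered. So is the monoid generated by a well-ordered set of positive elements \cite{Neu}. The Hilbert polynomials of the subschemes of a fixed projective space form a well-ordered set \cite{Sit,AsP}. Taking finite sums, the same holds for the quotients of a fixed sheaf $\CO(-n)^{\oplus k}$.

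\begin{lemma}\label{wellordered}
The values of $\theta$ on elementary objects form a well-ordered set. For each $G\in\Db(X)$, the number $\sum_i\dim\Ext^i(G,E')$ is bounded on the elementary objects with a given value of $\theta$.
\end{lemma}

\textit{Proof.} Let $E'\subset E$ with $E$ stable. In case (G), the sheaves $Q=E/E'$ are quotients of a fixed $\CO_X(-n)^{\oplus k}$. We have
\[
\theta(E')=r(\bv)P_Q-r(Q)P_\bv,\qquad 0\le r(Q)\le r(\bv),
\]
which gives the first claim. A value of $\theta$ leaves finitely many possibilities for $P_Q$, so the second claim follows from the boundedness of Quot schemes.

In case (B), the values are positive integers. The Harder--Narasimhan factors of $E'$ have phases between $0$ and the phase of $\bv$, which is less than $1$. On this closed sector the linear function $r+\theta$ is positive away from the origin. Hence $m_\sigma(E')\le c\,(r(\bv)+\theta(E'))$ for a constant $c$, and the mass--Hom bound controls each $\Ext^i(G,E')$. Finally, $\Ext^i(G,-)$ vanishes on $\CA$ for $|i|\gg0$, by boundedness of the $t$-structure and Serre duality. \qed

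\medskip
The next lemma is needed only for torsion sheaves.

\begin{lemma}\label{moving}
Fix $g$ and $e_0>0$. Let $f\colon C\to M$ range over the maps from smooth curves of genus at most $g$ with $e(\beta(f))=e_0$. Then the values $\theta(\beta(f))$ form a well-ordered set.
\end{lemma}

\textit{Proof.} We are in case (G) with $d<\dim X$. A lift $F$ is a pure sheaf of dimension $d+1$. Put $a=d+1$. Choose general sections $z_0,\dots,z_d$ of $\CO_X(a)$, with zero locus $W$. Let $\pi\colon\widetilde X\to X$ be the blow-up of $W$, with exceptional divisor $\widetilde W$, and let $q\colon\widetilde X\to\p^d$ be the map given by the $z_j$.

\emph{The sheaf $\widetilde F=q_*\pi^*F$ on $\p^d\times C$.} The $z_j$ form a regular sequence on $F$. So $F|_W$ is a sheaf of finite length $\delta=e_0a^{d+1}$, and at the points of its support $F$ is flat over $\mathbb A^{d+1}$ via the $z_j$. Hence $\pi^*F$ is a pure sheaf of dimension $d+1$.

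The fiber of its support over $(y,c)\in\p^d\times C$ is the intersection of the support of $F_c$ with $d$ hypersurfaces of degree $a$. Vanishing on a given variety of positive dimension imposes at least $a+1$ conditions on a hypersurface. So, for fixed $(y,c)$, the choices of the $z_j$ for which this fiber is infinite have codimension at least $a+1>\dim(\p^d\times C)$. For general $z_j$ all fibers are thus finite, and $\widetilde F$ is a torsion-free sheaf. Since $\pi_*q^*\CO(t)=I_W^t(at)$ for $t\ge0$,
\[
\chi(\widetilde F(t))=\chi(F(at))-\delta\binom{t+d}{d+1}.
\]

\emph{The filtration.} Let $D$ be the pushforward to $C$ of the zero-cycle of $F|_W$; it has degree $\delta$. Choose $c\notin D$ and put $E=F_c$, so that $\widetilde F_c=q_*E$. Let $E_k\subset q_*E$ be the image of $R^0p_{\p^d*}\widetilde F(kc)$. It is zero for $k\ll0$, because $\widetilde F$ is torsion-free, and it is $q_*E$ for $k\gg0$. Put $P_k(t)=P_{E_k}(t/a)$. As in Lemma \ref{filtration}, we get
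\[
\theta(\beta(f))=\theta_0+\sum_k\theta(P_k),
\]
where $\theta_0$ depends only on $e_0$. The sheaves $q_*E$ have a fixed Hilbert polynomial and bounded regularity, since $H^i(q_*E(t))=H^i(E(at))$. As in Lemma \ref{wellordered}, all $\theta(P_k)$ therefore lie in a fixed well-ordered set. It remains to bound the number of negative terms.

\emph{The Higgs fields.} Let $K$ be the function field of $\p^d$, and let $h\in H^0(\CO_X(a))$. Over $K$, the function $h/z_0$ has at most a simple pole along $\widetilde W$ and no other pole. The ideal of $D$ annihilates $F|_W$, so $\pi^*F(\widetilde W)\subset\pi^*F(D)$. Thus $h/z_0$ maps $\widetilde F_K$ to $\widetilde F_K(D)$. For $w=2g+\delta$, the line bundle $\CO_C(wc-D)$ has a section that does not vanish at $c$. Multiplying by it gives
\[
(h/z_0)\,E_{k,K}\subset E_{k+w,K}.
\]
Taking $h=z_0$, we see that the spaces $E_{k,K}$ increase along each residue class modulo $w$. So $E_{k,K}=E_{k+w,K}$ for all but at most $w\,r(\bv)a^d$ indices $k$. When equality holds, $E_{k,K}$ is preserved by all the functions $h/z_0$, which generate the coordinate ring of $\{z_0\ne0\}\subset X$. The saturation of $E_k$ is then $q_*E'$ for a subsheaf $E'\subset E$, and $\theta(P_k)\ge\theta(E')\ge0$. \qed

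\medskip
Fix $g$. Let $\Eff\subset\Lambda$ be the monoid generated by the elementary classes and by the degrees of maps to $M$ from smooth curves of genus at most $g$. We call its elements \emph{effective}. By (\ref{decomp}), quasimaps of genus at most $g$ have effective degrees. Write $\beta'\preceq\beta$ if $\beta'$ and $\beta-\beta'$ are effective.

\begin{defn}
A \emph{polarisation} for $\beta$ is an ample function $\ell$ such that $\ell(E')>0$ for every elementary object with $[E']\preceq\beta$.
\end{defn}

\begin{prop}\label{positive}
The function $\theta$ takes finitely many values on the elementary objects with $[E']\preceq\beta$. These objects have finitely many classes, and a polarisation for $\beta$ exists.
\end{prop}

\textit{Proof.} By Lemma \ref{filtration}, the class $\beta-[E']$ is a sum of elementary classes and of degrees of maps with $e>0$. There are at most $e(\beta)$ terms of the second kind, each with $e\le e(\beta)$. By (\ref{elem}) and Lemmas \ref{wellordered} and \ref{moving}, both $\theta(E')$ and $\theta(\beta)-\theta(E')$ range over well-ordered sets. A set that is well-ordered in both directions is finite. By Lemma \ref{wellordered}, $\chi(G,E')$ is then bounded for each $G$, so there are finitely many classes.

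In case (B), $\theta$ is a polarisation. In case (G), choose $n\gg0$ at which the finitely many polynomials $\theta(E')$ are positive. As a polynomial in $m$, the number $\ell_{n,m}(E')$ has leading term $\theta(E')(n)\,m^d/d!$. So $\ell_{n,m}$ is a polarisation for $m\gg n$. \qed

\medskip
In the situation of \cite{N}, the line bundle $\CL_0\otimes\CL_1^m$ used there corresponds to a positive multiple of $a\mapsto\theta(a)(m)$. It is a polarisation for $m\gg0$, by the same argument.

\subsection{Stable quasimaps}
Fix $\beta$ and a polarisation $\ell$. It is also a polarisation for every $\beta'\preceq\beta$, and $0\le\ell(\beta')\le\ell(\beta)$. After scaling, $\ell$ is integral and $\CL$ is a line bundle that is very ample on $M$.

The \emph{length} of a point $p$ is $\ell(p)=\ell(\beta_p)$. It is positive exactly at base points. The identification of $f$ and $f_\reg$ away from base points extends to
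\begin{equation}\label{twist}
f^*\CL=f_\reg^*\CL\Big(\sum_p\ell(p)\,p\Big).
\end{equation}
Indeed, we can restore the base points one at a time and compare degrees using (\ref{decomp}).

\begin{defn}
For $\epsilon\in\BQ_{>0}$, let $Q^\epsilon_{g,N}(M,\beta)$ be the stack of families of quasimaps of genus $g$ and degree $\beta$ with $N$ markings whose fibers satisfy (\ref{stab}). We write $0^+$ for a sufficiently small $\epsilon$, and $\infty$ for $\epsilon>2$.
\end{defn}

For $\epsilon=\infty$ we recover stable maps to $M$.

\section{Algebraicity and properness}

\subsection{Quasi-compactness}
Let $\FM_{g,N}$ be the stack of marked nodal curves. Since $\FX$ is locally of finite type with affine diagonal, maps from the universal curve to $\FX$ form an algebraic stack, locally of finite type and with affine diagonal over $\FM_{g,N}$ \cite[Theorem 1.2]{HR}. Quasimaps of degree $\beta$ form an open substack.

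\begin{prop}\label{bounded}
Quasimaps of genus $g$ and degree $\beta$, with $N$ markings and at most $k$ irreducible components, form a stack of finite type.
\end{prop}

\textit{Proof.} There are finitely many dual graphs. A quasimap is the same as a collection of quasimaps from the components of the normalisation, with equal values in $M$ at the two preimages of each node. It thus suffices to bound quasimaps $f$ from smooth curves of genus at most $g$ with $\beta(f)\preceq\beta$.

By (\ref{decomp}), $\deg f_\reg^*\CL\le\ell(\beta)$. So the maps $f_\reg$, with suitable lifts $F'$, occur in a family of smooth curves $\CC\to T$ over an affine scheme of finite type. Choose $F$ as in Lemma \ref{basepoints}. In total, the objects $B_p$ have at most $\ell(\beta)$ factors $F'_p/E'$, and each satisfies $[E']\preceq\beta$.

Take a generator $\mathbf G=G\boxtimes L$ of the perfect complexes on $X\times\CC$, with $L$ a sum of line bundles. By Lemma \ref{wellordered} and Proposition \ref{positive}, the numbers $\dim\Ext^i(G,\bigoplus_pB_p)$ are bounded, and they vanish for $|i|\gg0$ uniformly. The same holds for $\dim\Ext^i(\mathbf G_t,F')$. Hence
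\[
\dim\Ext^i(\mathbf G_t,F)\le\nu(i)
\]
for a finitely supported function $\nu$ independent of $f$. By \cite[Proposition 3.20]{TV}, the perfect complexes on the fibers of the smooth projective morphism $X\times\CC\to T$ that satisfy such a bound form a quasi-compact stack. \qed

\subsection{Hartogs' property}

\begin{thm}\label{hartogs}
Let $U$ be a smooth connected surface and $p\in U$. Let $f\colon U\setminus\{p\}\to\FX$ send the generic point to $M$. Then $f$ extends to $U$ if and only if $\supp\circ f$ does. The extension is unique up to a unique isomorphism.
\end{thm}

The condition on supports is empty for sheaves of positive rank and in case (B).

\medskip
\textit{Proof.} The condition is clearly necessary. A section of an affine $U$-scheme extends uniquely across $p$, and $\FX$ has affine diagonal. This gives uniqueness, and allows us to work \'etale locally at $p$. We take $U$ affine. By purity of the Brauer group, we may assume that the gerbe $\FM\to\FX$ is trivial over the generic point of $U$. Since Brauer groups of regular schemes inject into those of their function fields, all maps below then lift to families.

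Let $i$ be the inclusion of $X\times\{p\}$, and let $G\in\CA_U$. As $i_*$ is exact, $G_p=i^*G$ lies in degrees $\le0$. Moreover $\Ext^j(i_*B,G)=\Ext^{j-2}(B,G_p)$. Hence
\begin{equation}\label{depth}
G_p\in\CA\iff \Ext^j(i_*B,G)=0\ \text{ for all }B\in\CA\text{ and }j\le1 .
\end{equation}

\emph{Step 1.} Suppose that $f$ extends to the blow-up $\pi\colon Y\to U$ of $p$, and that the generic point of the exceptional curve $R$ is sent to $M$. Let $F$ be the family on $Y$, and put $F_k=\pi_*F(kR)$. The support is constant along $R$, so Lemma \ref{filtration} applies to $F|_R$. The cone of $F_{k-1}\to F_k$ is $i_*p_{X*}(F|_R(-k))$, which therefore lies in $\CA_U[-1]$ for $k\gg0$. So $G=\tau_{\le0}F_k$ is independent of $k\gg0$.

Let $B\in\CA_U$ be supported over $p$, and let $j\le1$. Then $\Ext^j(B,G)$ injects into $\Ext^j(B,F_k)$ for all $k\gg0$, and hence into
\[
\varinjlim_k\Ext^j(\pi^*B,F(kR))=\Ext^j(\pi^*B|_{Y\setminus R},F|_{Y\setminus R})=0 .
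\]
The cohomology objects of $G$ in negative degrees are supported over $p$. Taking the lowest one for $B$ shows that they vanish. So $G\in\CA_U$, and by (\ref{depth}) it is a family extending $f$.

\emph{Step 2.} In general, consider the rational map $U\dashrightarrow M$ defined by $f$. After shrinking $U$, it is resolved by a sequence of point blow-ups over $p$. Contract the exceptional curves in reverse order, using Step 1 each time. We obtain a family $F'$ on $U$ that agrees with $f$ on a dense open set.

\emph{Step 3.} Let $F$ be a lift of $f$. As $U\setminus\{p\}$ is quasi-affine, there is a morphism $F\to F'$ over it which is generically an isomorphism. Its kernel is supported on a curve, which we may assume smooth away from $p$. A local equation of this curve acts nilpotently on the kernel. It acts injectively on $F$, because its cone is the pushforward of a family. So the kernel is zero.

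By (F1), there is a maximal subobject $G\subset F'$ in $\CA_U$ that restricts to $F$. For $B\in\CA$, maximality gives $\Hom(i_*B,F'/G)=0$. Since $F'$ satisfies the right side of (\ref{depth}), so does $G$. Thus $G$ is the required family. \qed

\subsection{Properness}
Let $s_0,\dots,s_n$ be a basis of $H^0(M,\CL)$, embedding $M$ in a projective space $\p$. By (\ref{twist}), for a quasimap $f$ the sections $f^*s_j$ extend over the base points, with common vanishing order $\ell(p)$ at $p$. Together with $\supp\circ f$, they define a quasimap to the toric variety $\p\times\p'$ in the sense of \cite{CFKM}, without base points in the second factor. We call it the \emph{shadow} of $f$.

\begin{lemma}\label{shadow}
\
\begin{itemize}
\item[(i)] The shadows of a family of quasimaps of degree $\beta$ over a smooth base $T$ form a family.
\item[(ii)] The length is upper semicontinuous on the universal curve.
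\item[(iii)] Let $T$ be a trait. Extensions to $T$ of a family of quasimaps over $T^\circ$ correspond bijectively to extensions of its shadow without base points in the second factor.
\end{itemize}
\end{lemma}

\textit{Proof.} (i) The base locus is finite over $T$, and the total space is smooth along it. A polar divisor of $f^*s_j$ would dominate a component of $T$ and give a pole on a general fiber. So the sections are regular.

(ii) This can be checked after a proper surjective base change, hence over a smooth base. There it follows from (i).

(iii) Consider an extension $\CC\to T$ of the shadow, and let $\Sigma$ be the finite set of base points in the central fiber. The surface $\CC$ is smooth at $\Sigma$. Away from the base locus, the map to $\p$ factors through $M$, because $\CC$ is reduced and this holds on a dense open set. Gluing with the given family defines a map $\CC\setminus\Sigma\to\FX$, and every extension with this shadow restricts to that map. By Theorem \ref{hartogs} it extends uniquely to $\CC$. The shadow of the result agrees with the given one away from $\Sigma$, hence everywhere. \qed

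\begin{thm}\label{proper}
The stack $Q^\epsilon_{g,N}(M,\beta)$ is a proper Deligne--Mumford stack.
\end{thm}

\textit{Proof.} The conditions (\ref{stab}) are open by Lemma \ref{shadow}(ii). The ample $\BQ$-line bundle in (\ref{stab}) has fixed degree and denominator, which bounds the number of components. So the stack is of finite type by Proposition \ref{bounded}.

Consider quasimaps to $\p\times\p'$ of genus $g$ and bidegree $(\ell(\beta),e(\beta))$ with $N$ markings. Denote their line bundles by $L,L'$ and their lengths in the two factors by $l,l'$. By \cite[Theorem 7.1.6]{CFKM}, those for which
\[
\omega_C(\bp)\otimes L^\epsilon\otimes L'^3\ \text{is ample},\qquad \epsilon\, l(p)+3\,l'(p)\le1\ \text{ for all }p,
\]
form a proper Deligne--Mumford stack. The second condition forces $l'=0$. A quasimap to $\FX$ is $\epsilon$-stable exactly when its shadow lies in this stack. By Lemma \ref{shadow}(iii), both parts of the valuative criterion pass to $Q^\epsilon_{g,N}(M,\beta)$.

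An automorphism of $f$ that acts trivially on $C$ is trivial away from base points. It is then trivial, since the diagonal of $\FX$ is separated. So $\mathrm{Aut}(f)$ embeds into the finite automorphism group of the shadow. In characteristic zero this makes the stack Deligne--Mumford. \qed

\medskip
The factor $\CN^3$ permits rational tails along which the support moves. They cannot be avoided.

\begin{prop}\label{counter}
Let $X=\p^2$ in case (G), and let $\bv$ be the class of the structure sheaf of a line. There is a family of stable maps from a three-pointed $\p^1$ to $M$, over a punctured trait, all of whose limits as quasimaps have an unmarked rational tail. In particular, the stack of stable quasimaps as defined in \cite[Section 1.2]{N} is not proper.
\end{prop}

\textit{Proof.} Here $\supp\colon\FX\to\p'$ restricts to an isomorphism from $M$ to the dual plane. Take $f_t(x)=[x:t:0]$, with markings at $x=1,2,\infty$. Composing any extension over $t=0$ with $\supp$ gives a family of maps from nodal curves to the dual plane. Its stabilisation is the stable limit of $f_t$, which has an unmarked tail at $x=0$. The central fiber therefore contains an unmarked tree attached at one node, and so an unmarked tail. \qed

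\section{Obstruction theory}

\subsection{Unobstructed pairs}

\begin{defn}\label{unob}
The pair $(M,\FX)$ is \emph{unobstructed} if $\FX$ is given as the truncation of a derived algebraic stack whose tangent complex $\BT$ is perfect of amplitude $[-1,1]$, and is a vector bundle in degree $0$ over $M$.
\end{defn}

\begin{lemma}
Suppose that $\Ext^i(E,E)=0$ for $i\ge3$ and all $E\in\FX$. Then the pair is unobstructed in each of the following cases:
\begin{itemize}
\item[(i)] $\Ext^2(E,E)=0$ for all $E\in M$;
\item[(ii)] $X$ is a surface, and the trace $\Ext^2(E,E)\to H^2(\CO_X)$ is surjective for $E\in\FX$ and bijective for $E\in M$.
\end{itemize}
\end{lemma}

\textit{Proof.} The rigidification of the derived stack of perfect complexes \cite{TV} has tangent complex $\mathrm{Cone}(\BC\to R\Hom(E,E))[1]$ at $E$. This proves (i). For (ii), consider the determinant map to the derived Picard scheme, whose differential is the trace \cite{STV}. Pull it back to the classical Picard scheme, which is smooth. This preserves the truncation and replaces $\Ext^2(E,E)$ by the kernel of the trace. \qed

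\medskip
On a surface, the groups $\Ext^{\ge3}$ vanish for sheaves. If $\omega_X$ is trivial, they vanish in every heart, by Serre duality. The trace is surjective if $\bv$ has non-zero rank, if $\omega_X$ is trivial, or if $H^2(\CO_X)=0$. This gives the examples named in Section \ref{results}. Under the hypotheses of \cite{N}, $\BT$ is the traceless complex used there.

\begin{prop}\label{obs}
Let the pair be unobstructed, and let $\pi$ and $f$ be the universal curve and map. Then $(\pi_*f^*\BT)^\vee$ is a perfect obstruction theory for the stack of quasimaps relative to $\FM_{g,N}$.
\end{prop}

\textit{Proof.} We argue as in \cite[Section 5]{N}. The derived mapping stack \cite[Theorem 5.1.1]{HLP} provides the obstruction theory. For a quasimap $f$, the cohomology sheaves of $f^*\BT$ in degrees $\pm1$ are supported at base points. The one in degree $-1$ is locally a subsheaf of a vector bundle, so it is zero. Hence $H^i(C,f^*\BT)=0$ for $i\ne0,1$. \qed

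\subsection{Invariants}
From now on the pair is unobstructed. For $\alpha=\prod_{j=1}^N\ev_j^*(\gamma_j)\psi_j^{k_j}$ with $\gamma_j\in H^*(M)$, we put
\[
\langle\alpha\rangle^\epsilon_{g,\beta}=\int_{[Q^\epsilon_{g,N}(M,\beta)]^\vir}\alpha .
\]

\section{Wall-crossing}

\subsection{$I$-function}\label{Ifunction}
Let $\BC^*$ act on $\p^1$ with tangent weight $z$ at $0$. Let $V_\beta$ be the fixed locus in the space of quasimaps $\p^1\to\FX$ of degree $\beta$ that send $\infty$ to $M$. Its points are constant away from $0$. It is of finite type by Proposition \ref{bounded}. It is proper, because over a trait the constant value has a unique limit in $M$, and Theorem \ref{hartogs} then applies at $(0,0)\in\p^1\times T$. With $\ev$ the evaluation at $\infty$, define as in \cite{N}
\[
I_\beta(z)=\ev_*\frac{[V_\beta]^\vir}{\eu(N^\vir)},\qquad \mu_\beta(z)=[zI_\beta(z)]_{z^{\ge0}}\in H^*(M)[z].
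\]

\subsection{Master space}
Assume $2g-2+N\ge0$. Stability then changes only at the values $\epsilon=1/d_0$, with $d_0$ a positive integer. Fix such a wall, and put
\[
\CP=(\omega_C(\bp)\otimes f^*\CN^3)^{d_0}\otimes f^*\CL .
\]
A \emph{critical point} is a base point of length $d_0$. A \emph{critical tail} is an unmarked rational tail on which $\CP$ has degree zero; equivalently, its degree has $\ell=d_0$ and $e=0$.

Let $\FQ$ be the open stack of quasimaps of genus $g$ and degree $\beta$ with $N$ markings, such that all lengths are at most $d_0$ and $\CP$ is positive on all components other than critical tails. It is of finite type by Proposition \ref{bounded}. The moduli space $Q^+$ just above the wall is the locus without critical points. The moduli space $Q^-$ on and just below the wall is the locus without critical tails.

For $m\gg0$, the line bundle $\CH=\omega_C(\bp)^{-1}\otimes\CP^m$ has degree one on critical tails and large degree on all other components. It is globally generated on fibers, and $\CW=\pi_*\CH$ is a vector bundle on $\FQ$ of rank $n>\ell(\beta)$. The sections supported on a critical tail $R$ form a line $w_R\subset H^0(C,\CH)$. Let $w$ be the direct sum of these lines.

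Let $\FF\to\FQ$ be the bundle of complete flags $0=W_0\subset\dots\subset W_n=\CW$. Consider the conditions
\begin{itemize}
\item[$(A_i)$] $W_i\cap w=0$;
\item[$(B_i)$] no critical point is a common zero of the sections in $W_i$.
\end{itemize}
They are open, because critical tails and critical points persist under specialisation. Let $Q_i\subset\FF$ be the locus where both hold. Then $Q_0$ is the flag bundle over $Q^+$, and $Q_n$ is the flag bundle over $Q^-$.

\begin{defn}
For $1\le i\le n$, put $\CK=W_i/W_{i-1}$. The \emph{master space} $\BM_i\subset\p(\CK\oplus\CO)$ parametrises points of $\FF$ together with $\kappa\in\CK\cup\{\infty\}$, such that
\begin{itemize}
\item $(A_{i-1})$ and $(B_i)$ hold,
\item $(B_{i-1})$ holds if $\kappa=0$,
\item $(A_i)$ holds if $\kappa=\infty$.
\end{itemize}
\end{defn}

The divisors $\kappa=0$ and $\kappa=\infty$ are $Q_{i-1}$ and $Q_i$.

\begin{lemma}\label{auts}
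Consider a point of $\FF$ satisfying $(A_{i-1})$ and $(B_i)$, with an infinite automorphism group. The identity component of this group is a copy of $\BC^*$ that rotates some critical tails $R_1,\dots,R_k$ with equal weights. We have $W_i=W_{i-1}\oplus\CK$, where $W_{i-1}$ has weight zero and $\CK\subset\bigoplus_jw_{R_j}$ projects isomorphically to each summand. Both $(A_i)$ and $(B_{i-1})$ fail.
\end{lemma}

\textit{Proof.} Automorphisms preserve $f_\reg$ and the base points. So the identity component lies in the torus that rotates the critical tails containing a critical point. A one-parameter subgroup acts trivially on $H^0(C,\CH)/w$. It acts on $w_R$ with the weight $\lambda_R$ by which it rotates $R$, and with the same weight on the fiber of $\CH$ at the critical point of $R$.

By $(A_{i-1})$, the space $W_{i-1}$ has weight zero. So it vanishes at the critical point of every $R$ with $\lambda_R\ne0$. By $(B_i)$, an invariant complement $\CK\subset W_i$ does not vanish there. Hence every non-zero $\lambda_R$ equals the weight of $\CK$, and the claims follow. \qed

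\medskip
In particular $\BM_i$ has finite stabilisers. To prove that it is proper, we describe all limits in $\FQ$. Let $T$ be a trait with function field $K$, local parameter $t$, and absolute value $|\cdot|$ at $0$.

\begin{lemma}\label{discs}
Consider a family in $\FQ$ over $T^\circ$, and let $W$ be the generic fiber of $\CW$. After a base change, there are a seminorm $|\cdot|_-$ on $W$ given by a lattice in $W/w$, and finitely many indices $b$, each with a number $\rho_b^+\in|K|$ and a linear form $\phi_b$ on $W$. Some indices are called \emph{smooth}; for these $\rho_b^+<1$ and $|\phi_b|\le|\cdot|_-$. The following hold, also after any further base change.
\begin{itemize}
\item[(i)] Extensions to $T$ in $\FQ$ correspond to tuples $\rho=(\rho_b)$ in $|K^*|$ with $\rho_b\ge\rho^+_b$ for all $b$, and $\rho_b\le1$ for smooth $b$.
\item[(ii)] For the extension $\rho$, the lattice $\CW$ is the unit ball of the norm
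\[
|v|_\rho=\max\big(|v|_-,\ \max_b|\phi_b(v)|/\rho_b\big).
\]
A vector of norm one reduces into $w$ if and only if $|v|_-<1$.
\item[(iii)] The critical points of the central fiber correspond to the $b$ with $\rho_b>\rho_b^+$. A vector of norm one vanishes at such a point if and only if $|\phi_b(v)|<\rho_b$.
\item[(iv)] The critical points of the generic fiber correspond to the $b$ with $\rho^+_b=0$, and $\phi_b$ is the evaluation at that point.
\end{itemize}
\end{lemma}

\textit{Proof.} By Lemma \ref{shadow}(iii) we may work with shadows, which also determine $\CH$. Let $(\CC,L,s_j)$ be a family of shadows, and let $c\colon\CC\to\bar\CC$ contract the critical tails. Then $\CP$ and the map to $\p'$ descend to $\bar\CC$. Put $\bar L=\CP\otimes(\omega_{\bar\CC}(\bp)\otimes\CN^3)^{-d_0}$. The natural map $c^*\omega_{\bar\CC}\to\omega_\CC$ induces $L\to c^*\bar L$, and so the $s_j$ give sections of $\bar L$. This is the usual operation that replaces each critical tail by a critical point. The result is stable for $\epsilon=1/d_0$.

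By properness in the toric case, the contraction of the given family has a unique stable extension $\bar\CC$ after a base change. Every extension in $\FQ$ contracts to it. Let $b$ run over the critical points of the central fiber of $\bar\CC$. An extension can differ from $\bar\CC$ in the central fiber only by one tail over each $b$. Choose the basis $s_j$ generally, so that each $s_j$ vanishes to order exactly $d_0$ at each $b$ on the central fiber.

Call $b$ smooth if no tail of the generic fiber is contracted to a section through $b$. In that case let $x$ be a fiber coordinate of $\bar\CC$ at $b$. Otherwise there is exactly one such tail; let $x$ be a coordinate on it with the node at infinity. In both cases, after a base change, each $s_j$ is a unit times a product of $d_0$ factors $x-\xi$. Translate $x$ so that one root $\xi$ is $0$. Let $\rho_b^+$ be the maximum of $|\xi|$ over the roots of all $s_j$.

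A tail over $b$ in the central fiber is given by a disc of radius $\rho_b=|t^a|$ with some center $\xi_0$; its coordinate is $(x-\xi_0)/t^a$. For smooth $b$ it is obtained by blowing up $(x-\xi_0,t^a)$ with $a>0$, and we let $\rho_b=1$ stand for no modification. The tail is critical, with no base point at its node, exactly when the disc contains all roots. So we may take $\xi_0=0$, and the condition is $\rho_b\ge\rho^+_b$. There is a critical point over $b$ exactly when all roots have the same reduction, that is, when $\rho_b>\rho_b^+$. It then lies on the section $x=0$. Likewise, the generic fiber has a critical point exactly when all roots are $0$.

Trivialise $\CP$ on $\bar\CC$ near $b$. Write $v\in W$ as $\varphi(x)\partial_x$ in the coordinate above, and set $\phi_b(v)=\varphi(0)$. Let $\mathbf n\subset\bar\CC$ be the closure of the points where the generic critical tails are attached. Let $|\cdot|_-$ be given by the lattice
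\[
H^0\big(\bar\CC,\omega_{\bar\CC}(\bp+\mathbf n)^{-1}\otimes\CP^m\big)\subset W/w .
\]
Along the tail over $b$, the bundle $\omega_\CC^{-1}$ is generated by $x\partial_x$ and $t^a\partial_x$. So $v$ is regular on $\CC$ if and only if $|v|_-\le1$ and $|\phi_b(v)|\le\rho_b$ for all $b$. Its reduction vanishes outside the tails if and only if $|v|_-<1$. Its value along $x=0$ is $\phi_b(v)/t^a$. This proves all claims. \qed

\begin{prop}\label{master}
The stack $\BM_i$ is a proper Deligne--Mumford stack.
\end{prop}

\textit{Proof.} It remains to check the valuative criterion. Take a family over $T^\circ$. For each tuple $\rho$ in Lemma \ref{discs}, the flag and $\kappa$ extend uniquely. We must show that exactly one $\rho$ gives a limit in $\BM_i$. By the lemma, the conditions on the limit read
\begin{align*}
(A_j)&\iff |\cdot|_\rho=|\cdot|_-\ \text{ on }W_j,\\
(B_j)&\iff \rho_b=\max\big(\rho^+_b,\ \|\phi_b|_{W_j}\|_\rho\big)\ \text{ for all }b,
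\end{align*}
where $\|\cdot\|$ is the operator norm.

The generic fiber satisfies $(A_{i-1})$, so $|\cdot|_-$ is a norm on $W_{i-1}$. Put $\rho'_b=\max(\rho_b^+,\|\phi_b|_{W_{i-1}}\|_-)$. Then $(A_{i-1})$ holds in the limit if and only if $\rho\ge\rho'$.

Choose $u\in W_i\setminus W_{i-1}$ with $|u|_-$ minimal in its coset modulo $W_{i-1}$. For $\rho\ge\rho'$, $v\in W_{i-1}$ and $c\in K$ we have $|v+cu|_\rho\ge|v+cu|_-\ge|v|_-=|v|_\rho$. Therefore
\[
|v+cu|_\rho=\max(|v|_-,|c|\tau),\qquad \tau:=|u|_\rho .
\]
So $(A_{i-1})$ and $(B_i)$ together are equivalent to
\begin{equation}\label{radius}
\rho_b=\max\big(\rho'_b,\ |\phi_b(u)|/\tau\big)\quad\text{for all }b.
\end{equation}

Conversely, take $\tau\in|K^*|$ and define $\rho$ by (\ref{radius}). All $\rho_b$ are positive, because the generic fiber satisfies $(B_i)$. Put
\[
\tau^-=|u|_-,\qquad \tau^+=\max\Big(\tau^-,\ \max_{\phi_b(u)\ne0}|\phi_b(u)|/\rho'_b\Big)\in(0,\infty].
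\]
Then $|u|_\rho=\max(\tau^-,\min(\tau,\tau^+))$. This equals $\tau$ exactly when $\tau^-\le\tau\le\tau^+$, and in that case $\rho_b\le1$ for smooth $b$. Hence the limits satisfying $(A_{i-1})$ and $(B_i)$ are parametrised by $\tau\in[\tau^-,\tau^+]\cap|K^*|$. Among them, $(A_i)$ holds if and only if $\tau=\tau^-$. Condition $(B_{i-1})$ holds if and only if $\rho=\rho'$, that is, $\tau=\tau^+$.

Write the generic $\kappa$ as $cu$ with $c\in K\cup\{\infty\}$. Its limit is $\infty$ if $\tau>|c|^{-1}$, is $0$ if $\tau<|c|^{-1}$, and is neither if $\tau=|c|^{-1}$. So the limit lies in $\BM_i$ exactly when $\tau$ is the point of $[\tau^-,\tau^+]$ nearest to $|c|^{-1}$. This point is positive and finite. Indeed, if $c=\infty$, then $(A_i)$ holds generically and $\tau^->0$. If $c=0$, then $(B_{i-1})$ holds generically, so all $\rho'_b$ are positive and $\tau^+<\infty$. \qed

\subsection{The wall-crossing formula}
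The stacks $Q_i$ and $\BM_i$ are proper, and smooth over $\FQ$. They inherit virtual classes from Proposition \ref{obs}. Let $\CT$ be the relative tangent bundle of $\FF\to\FQ$, and put
\[
\langle\alpha\rangle_{\beta}^{(i)}=\int_{[Q_i]^\vir}\alpha\cdot\eu(\CT).
\]
We use the same $m$ for the finitely many types $(N+k,\beta_0)$ with $\beta_0\preceq\beta$ obtained by replacing $k$ critical tails by markings. For such a type, $\CW$ has rank $n-k$.

\begin{lemma}\label{recursion}
For $1\le i\le n$,
\[
\langle\alpha\rangle^{(i)}_\beta=\langle\alpha\rangle^{(i-1)}_\beta+\sum_{\beta'\preceq\beta,\ \ell(\beta')=d_0}\langle\alpha,\mu_{\beta'}(-\psi)\rangle^{(i-1)}_{\beta-\beta'} .
\]
\end{lemma}

\textit{Proof.} Let $\BC^*$ act on $\BM_i$ by scaling $\kappa$, with equivariant parameter $s$. The integral of $\alpha\cdot\eu(\CT)$ over $[\BM_i]^\vir$ is a polynomial in $s$. We compute its coefficient of $s^{-1}$, which is zero, by virtual localisation \cite{GP,AKLPR}.

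The normal bundles of $Q_{i-1}$ and $Q_i$ have Euler classes $c_1(\CK)+s$ and $-c_1(\CK)-s$. These two divisors contribute $\langle\alpha\rangle^{(i-1)}_\beta-\langle\alpha\rangle^{(i)}_\beta$.

On their complement $\kappa$ trivialises $\CK$, so $s=-c_1(\CK)$, where $c_1(\CK)$ is pulled back from $\FF$. The fixed loci there parametrise families with a $\BC^*$-action as in Lemma \ref{auts}, together with $\kappa$. Their virtual normal bundles are the moving parts of the tangent complex of $\FF$.

Suppose that $k\ge2$ tails are rotated. On the finite \'etale cover that orders them, $\bigoplus_jw_{R_j}\cong\CK^{\oplus k}$. The bundle $\CH om(\CK,\CW/W_i)$ is a graded piece of a filtration of $\CT$. It has the summand $\CH om(\CK,\bigoplus_jw_{R_j}/\CK)$, which is equivariantly trivial of rank $k-1$. So $\eu(\CT)=0$, and these loci do not contribute.

Suppose that one tail $R$ is rotated, of degree $\beta'$. Let $C'$ be the rest of the curve, with the node as a new marking. The restriction of $\CH$ to $C'$ is the corresponding bundle for $C'$, and the weight decomposition is $\CW=\CW'\oplus w_R$. An invariant flag is the same as a flag $W'_\bullet$ in $\CW'$, with
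\[
W_j=W'_j\ \ (j<i),\qquad W_j=W'_{j-1}\oplus w_R\ \ (j\ge i).
\]
Conditions $(A_{i-1})$ and $(B_i)$ for $W_\bullet$ are equivalent to $(A_{i-1})$ and $(B_{i-1})$ for $W'_\bullet$. The rotation acts on $\CK=w_R$ with weight one, so the choice of $\kappa$ exactly cancels this automorphism. The fixed locus is therefore
\[
Q'_{i-1}\times_MV_{\beta'},
\]
where $Q'_{i-1}$ has $N+1$ markings and degree $\beta-\beta'$. Derived mapping stacks turn gluing at a node into a fiber product, here over the smooth scheme $M$. So the virtual class of this locus is the pullback of $[Q'_{i-1}]^\vir\times[V_{\beta'}]^\vir$ along the diagonal of $M$.

Let $z$ be the first Chern class of the tangent line of $R$ at its critical point. The virtual normal bundle consists of
\begin{itemize}
\item the moving part of $\CT$, whose Euler class cancels against $\eu(\CT)$ and leaves the class $\eu(\CT')$ for $Q'_{i-1}$,
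\item the complex $N^\vir$ of $V_{\beta'}$,
\item the smoothing of the node, with Euler class $-z-\psi$,
\item the infinitesimal translation of $R$, in degree $-1$, with Euler class $z$.
\end{itemize}
After pushing forward to $Q'_{i-1}$, the new marking receives the insertion $zI_{\beta'}(z)/(-z-\psi)$, expanded in $z^{-1}$.

The line $w_R$ is the cotangent line of $R$ at the node, tensored with the fiber of $\CH$ there. Hence $s=-z-h$ for a nilpotent class $h$ on $Q'_{i-1}$. The coefficient of $s^{-1}$ is thus minus the coefficient of $z^{-1}$, and the insertion becomes
\[
\left[\frac{zI_{\beta'}(z)}{z+\psi}\right]_{z^{-1}}=\mu_{\beta'}(-\psi).
\]
Adding the contributions proves the lemma. \qed

\begin{thm}\label{wall}
Let $\epsilon_-$ and $\epsilon_+$ lie just below and just above the wall $1/d_0$, and assume $2g-2+N\ge0$. Then
\[
\langle\alpha\rangle^{\epsilon_-}_{g,\beta}=\sum_{k\ge0}\frac1{k!}\sum_{\beta_0+\dots+\beta_k=\beta}\langle\alpha,\mu_{\beta_1}(-\psi),\dots,\mu_{\beta_k}(-\psi)\rangle^{\epsilon_+}_{g,\beta_0},
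\]
where the $\beta_j$ are effective and $\ell(\beta_j)=d_0$ for $j\ge1$. Consequently, the formula of Theorem \ref{B} holds.
\end{thm}

\textit{Proof.} Apply Lemma \ref{recursion} $n$ times, starting from $i=n$. This gives
\[
\langle\alpha\rangle^{(n)}_\beta=\sum_k\binom nk\sum_{\beta_0+\dots+\beta_k=\beta}\langle\alpha,\mu_{\beta_1}(-\psi),\dots,\mu_{\beta_k}(-\psi)\rangle^{(0)}_{\beta_0}.
\]
The variety of complete flags in $\BC^j$ has Euler characteristic $j!$. So the left side is $n!\,\langle\alpha\rangle^{\epsilon_-}_{g,\beta}$, and each bracket on the right is $(n-k)!$ times the corresponding $\epsilon_+$-invariant. Dividing by $n!$ proves the first claim.

The classes $\mu_{\beta_j}(-\psi)$ are themselves descendent insertions. We may therefore cross the walls with $d_0\le1/\epsilon$ one after another, which gives Theorem \ref{B}. \qed

\end{document}
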